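\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{cor}{\sc Corollary}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{rk}{\sc Remark}[section]

\def\real{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\DD{{\cal D}}
\def\FF{{\cal F}}
\def\TT{{\cal T}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\def\diam{\operatorname{diam}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Functional CLT for the nodal sets of Berry's random wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The nodal length of Berry's planar random wave in a large domain is asymptotically Gaussian \cite{NPR}, and jointly so for finitely many domains \cite{PV}. Whether the nodal length of rectangles converges, as a process, to the Wiener sheet was left open in \cite{PV} and \cite{NPV}, where only parts or discretisations of this process were shown to converge.

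We prove this convergence. It holds uniformly over all convex sets, and over domains with boundary of any smoothness $\alpha>1$, together with all moments of the supremum. It fails for $\alpha=1$. The same results hold for the phase singularities of the complex wave.
\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Berry's random wave is the centred Gaussian field $f$ on $\real^2$ with covariance $J_0(|x-y|)$. It is the conjectured local model for high energy eigenfunctions of chaotic billiards \cite{Berry77}. Berry predicted that its zero set has unusually small fluctuations \cite{Berry02}, and this has led to many limit theorems (see \cite{Wig,NPR,PV,NPV}, and \cite{GPS,Gro} for recent work on functionals of random waves).

Our aim is to describe these fluctuations in all domains at once. Let $g$ be an independent copy of $f$, and consider the random measures
$$
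\mu_1(B)=\text{length}\big(\{f=0\}\cap B\big),\qquad \mu_2(B)=\#\big(\{f=g=0\}\cap B\big).
$$
The second one counts the {\it phase singularities} of $f+ig$. Throughout, $\mu$ stands for either measure, and we set
$$
(m,c^2)=\Big(\frac1{2\sqrt2},\frac1{256\pi}\Big)\ \text{ for }\mu_1,\qquad
(m,c^2)=\Big(\frac1{4\pi},\frac{11}{64\pi^3}\Big)\ \text{ for }\mu_2 .
$$
Writing $|D|$ for the area of $D$, define for $R\ge2$
\begin{equation}\label{eq:X}
X_R(D)=\frac{\mu(RD)-mR^2|D|}{c\,R\sqrt{\log R}} .
\end{equation}
Let $W$ be white noise on the plane, so that $\E[W(D)W(D')]=|D\cap D'|$.

Nourdin, Peccati and Rossi \cite{NPR} proved that $X_R(D)$ converges in law to $W(D)$ for a fixed convex domain $D$. Peccati and Vidotto \cite{PV} extended this to finitely many domains. In particular, the finite dimensional laws of $t\mapsto X_R([0,t_1]\times[0,t_2])$ converge to those of the Wiener sheet. They obtained functional convergence for the projection of the nodal length onto the fourth Wiener chaos, and left it open for the nodal length itself. Notarnicola, Peccati and Vidotto \cite{NPV} then dealt with the second chaos. They deduced functional limit theorems for the nodal length sampled on a slowly refining grid, and for slowly growing truncations of its chaos expansion. As far as we know, the question itself has remained open.

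We answer it for a much larger family than rectangles. Let $U=[0,1]^2$, $1\le\alpha\le2$ and $K\ge4$. Denote by $\DD(\alpha,K)$ the class of compact sets $D\subset U$ bounded by a Jordan curve made of at most $K$ arcs, where each arc is, in some orthonormal frame, the graph of a $K$-Lipschitz function $\psi$ on an interval $I$ with
\begin{equation}\label{eq:class}
\int_{I\cap(I-s)}|\psi'(t+s)-\psi'(t)|\,dt\le Ks^{\alpha-1},\qquad s>0 .
\end{equation}
Domains with piecewise $C^{1,\beta}$ boundary, with uniform bounds, lie in some $\DD(1+\beta,K)$. Every convex body in $U$ lies in $\DD(2,4)$: cutting its boundary at a leftmost, lowest, rightmost and highest point gives at most four graphs with monotone slopes in $[-1,1]$.

Let $\ell^\infty(\DD)$ be the space of bounded functions on a class $\DD$, with the supremum norm. Convergence in law in this space is understood as in \cite{VW}, and $\E^*$ denotes outer expectation.

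\begin{theo}\label{main}
Let $1<\alpha\le 2$, $K\ge4$ and $\DD=\DD(\alpha,K)$. For both $\mu=\mu_1$ and $\mu=\mu_2$,
$$
(X_R(D))_{D\in\DD}\ \longrightarrow\ (W(D))_{D\in\DD}\quad\text{in law in }\ell^\infty(\DD),\quad\text{as }R\to\infty,
$$
where the limit is a tight version of white noise. Moreover, for every $p<\infty$,
\begin{equation}\label{eq:supmom}
\sup_{R\ge2}\ \E^*\Big[\sup_{D\in\DD}|X_R(D)|^p\Big]<\infty .
\end{equation}
\end{theo}

\begin{rk}
Restricting to rectangles answers the question of \cite{PV,NPV} (Corollary \ref{cor:sheet}). The condition $\alpha>1$ is Dudley's threshold for white noise itself \cite{Dud73,Dud79}, and it cannot be relaxed (Proposition \ref{prop:sharp}). The bound \eqref{eq:supmom} also gives the convergence of all moments of $X_R(D)$. The cumulant estimates of \cite{AGLS} do not cover this, since they ask for a faster decay of the covariance.
\end{rk}

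The missing ingredient for tightness is a bound on a moment of order larger than two. Hypercontractivity gives one in each chaos, but its constants grow too fast to be summed. For ordinary functions of a Gaussian sequence, Nourdin and Nualart \cite{NN} overcame this with Meyer's inequalities. Their theorem does not apply here, since the Kac--Rice integrand of $\mu$ contains a Dirac mass. Nor can one simply replace that integrand by the mass of a unit square. The field is analytic, so its restrictions to any two squares generate the same $\sigma$-field.

We follow the scheme of Kratz and Vadlamani \cite{KV}. They write a geometric functional as an average over affine slices by the Crofton formula, use isotropy to make all estimates independent of the slice, expand into Wiener chaos, and discard the contribution of lower dimensional faces. We run this scheme in $L^p$. Slicing shows that the mass of a unit square is exponentially close to a function of a finite jet of the field. Jets at distant points are weakly correlated, so the argument of \cite{NN} then controls all chaoses of order at least four together. The second chaos lives on the boundary. This yields a modulus of continuity over triangles, from which curved domains are reached by inscribing polygons.

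Some of the auxiliary ideas are also borrowed. The stability of zero sets under small perturbations is used as in \cite{NS}, and its combination with B\'ezout's theorem appears in \cite{DL}. Finite dimensional approximations of $f$ were used in \cite{BMM}, and the Crofton formula serves to compare nodal lengths in \cite{CP}. The dyadic decomposition of a convex set into triangles is familiar from discrepancy theory \cite{Beck}.

The paper is organised as follows. Section \ref{sec:prelim} collects the results that we quote and fixes the notation. Theorem \ref{main} is proved in Section \ref{sec:proof}: we localise on slices in Section \ref{sub:local}, prove the moment bounds in Section \ref{sub:mom}, make them uniform in Section \ref{sub:unif}, and identify the limit in Section \ref{sub:limit}. Section \ref{sec:disc} contains consequences and the optimality of the range of $\alpha$.

\section{Preliminaries}
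\label{sec:prelim}

\subsection{Wiener chaos and Meyer's inequalities}

Let $\sigma$ be the uniform probability on the unit circle. Let $\fh_0$ be the real Hilbert space of those $u\in L^2(\sigma;\mathbb C)$ with $u(-\omega)=\overline{u(\omega)}$, and let $\mathsf I$ be an isonormal Gaussian process on $\fh=\fh_0\oplus\fh_0$. With $e_x(\omega)=e^{ix\cdot\omega}$, we realise the fields as
$$
f(x)=\mathsf I(e_x,0),\qquad g(x)=\mathsf I(0,e_x).
$$
They are entire functions satisfying $\Delta f=-f$ and $\Delta g=-g$. Each of their partial derivatives has variance at most $1$.

Write $\Pi_q$ for the projection onto the $q$-th chaos, $\mathsf D$ for the Malliavin derivative, and $\|\cdot\|_p$ for the $L^p(\P)$ norm, also for Hilbert space valued variables. The following facts hold for $1<p<\infty$; see \cite[Sections 1.4 and 1.5]{Nua}.
\begin{itemize}
\item[(M1)] Each $\Pi_q$ is bounded on $L^p$, and on a fixed chaos the $L^p$ and $L^2$ norms are equivalent.
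\item[(M2)] If $\phi(0)=0$ and $\phi(q)=\chi(1/q)$ for all large $q$, with $\chi$ analytic near $0$, then $\sum_q\phi(q)\Pi_q$ is bounded on $L^p$.
\item[(M3)] $\|\mathsf D^4G\|_p\le C_p\|\sum_q q^2\,\Pi_qG\|_p$ for every polynomial random variable $G$.
\end{itemize}
For closed subspaces $\fk,\fk'$ of $\fh$, let $\rho(\fk,\fk')$ be the norm of the product of the two orthogonal projections. It equals the supremum of $\langle u,u'\rangle$ over unit vectors $u\in\fk$, $u'\in\fk'$.

\subsection{The Crofton formula and winding numbers}

The set $\{f=0\}$ is almost surely a smooth curve. For compact convex $B$, the Crofton formula \cite{San} reads
\begin{equation}\label{eq:crofton}
\mu_1(B)=\frac12\int \#\big(\{f=0\}\cap B\cap L\big)\,dL ,
\end{equation}
where $dL$ is the invariant measure on affine lines. The lines meeting a unit square have measure $4$.

We write $[a,b,b']$ for the winding number function of the path $a\to b\to b'\to a$. Off the sides of the triangle, it is $\pm$ the indicator of the triangle. Opposite edges cancel, so that off the segments involved
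\begin{equation}\label{eq:tetra}
[a,a',b]-[a,a',b']=[a',b,b']-[a,b,b'] .
\end{equation}

\subsection{Chaos projections of the nodal measures}

We have $\E\mu(B)=m|B|$ for Borel sets $B$, so a fixed line is almost surely $\mu$-null. The measure $\mu$ is unchanged by $(f,g)\mapsto(-f,-g)$, so its odd chaos projections vanish. We quote two further results. In both references the parameter is the energy $E=R^2/4\pi^2$.
\begin{itemize}
\item[(F1)] {\it Second chaos} \cite[Section 4]{NPR}. For a convex polygon $B$ with outer normal derivative $\partial_{\rm n}$,
$$
\Pi_2\,\mu_1(B)=\frac m2\int_{\partial B}f\,\partial_{\rm n}f,\qquad
\Pi_2\,\mu_2(B)=\frac m2\int_{\partial B}\big(f\,\partial_{\rm n}f+g\,\partial_{\rm n}g\big).
$$
\item[(F2)] {\it Finite dimensional convergence} \cite{PV}. For both measures, and for finitely many rectangles $D_i\subset U$ of the form $[0,t_1]\times[0,t_2]$, the vector $(X_R(D_i))_i$ converges in law to $(W(D_i))_i$.
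\end{itemize}
We write $\mu^{\ge4}(B)=\mu(B)-\E\mu(B)-\Pi_2\,\mu(B)$.

\subsection{Setup for the problem}
\label{sub:setup}

The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $p,\alpha,K$ and the exponent $\gamma$ below, but on nothing else.

For $z\in\real^2$ and $k\ge1$, let $\FF_{z,k}$ be the $\sigma$-field generated by the derivatives of $f$ and $g$ at $z$ of order at most $k$. It is generated by $\mathsf I$ restricted to a finite dimensional subspace $\fh_{z,k}$. Both coordinates of an element of $\fh_{z,k}$ have the form $e_zP$, where $P$ is a trigonometric polynomial of degree at most $k$.

We extend \eqref{eq:X} linearly to bounded Borel functions $u$ with compact support:
$$
X_R(u)=\frac{\int u(x/R)\,\mu(dx)-mR^2\int u}{cR\sqrt{\log R}} .
$$
Since $\mu$ is a positive measure,
\begin{equation}\label{eq:pos}
|u|\le v\quad\Longrightarrow\quad |X_R(u)|\le X_R(v)+\frac{2mR}{c\sqrt{\log R}}\int v .
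\end{equation}

Put $U^+=[-3,4]^2$. Define the integer $n$ by $2^{n-1}<R\le2^n$, and let $h=2^{-n}$. A {\it lattice polygon} has its vertices in $U^+\cap h\Z^2$. We discard the null event on which $\mu$ charges the dilate by $R$ of a line through two such points. Identities and inequalities between functions, such as \eqref{eq:tetra}, then need only hold off these lines. Finally, for a convex set $B$ we put
$$
a_R(B)=|B|+R^{-1}\diam B+R^{-2}.
$$
This quantity increases with $B$, and $RB$ meets $O(R^2a_R(B))$ unit squares of the integer grid.

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

The proof has four steps:
\begin{enumerate}
\item approximate the mass of a small convex set by a function of a finite jet;
\item deduce a bound on all moments of $X_R$ on a triangle;
\item make this bound uniform over triangles, and then over $\DD$;
\item conclude tightness and identify the limit.
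\end{enumerate}

\subsection{Integrability and localisation}
\label{sub:local}

\begin{prop}\label{prop:local}
Let $B\subset z+[0,1]^2$ be compact and convex, $p\ge2$ and $k\ge1$. Then
\begin{equation}\label{eq:local}
\|\mu(B)\|_p\lesssim1,\qquad \big\|\mu(B)-\E[\mu(B)\mid\FF_{z,k}]\big\|_p\lesssim e^{-k/(9p)} .
\end{equation}
\end{prop}

{\bf Proof:} Let $N$ be the number of zeros in $A$ of a map $F:\real^\nu\to\real^\nu$, in one of two cases:
\begin{itemize}
\item $\nu=1$, $F$ is the restriction of $f$ to a line $L$, and $A$ is the segment $B\cap L$, whose boundary $\partial A$ consists of its endpoints;
\item $\nu=2$, $F=(f,g)$ and $A=B$.
\end{itemize}
By \eqref{eq:crofton} and Minkowski's inequality, it is enough to prove \eqref{eq:local} for $N$, uniformly in $L$. In both cases $F(x)$ is a standard Gaussian vector. It is independent of the matrix $\nabla F(x)$, whose entries are independent $N(0,1/2)$ variables. By isotropy this law does not depend on the slice.

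\medskip\noindent\underline{\sc Stability of the count}

Let $s(\cdot)$ denote the smallest singular value, and set
$$
\eta=\min\Big\{\min_A\big(|F|+s(\nabla F)\big),\ \min_{\partial A}|F|\Big\},\qquad
\|G\|_{C^1}=\max_A\big(|G|+\|\nabla G\|\big).
$$
Suppose that $\|F-G\|_{C^1}<\eta$. Then none of the maps $F+t(G-F)$, $0\le t\le1$, has a zero on $\partial A$ or a degenerate zero in $A$. By the implicit function theorem and compactness, they all have the same number of zeros in $A$. So $G$ has exactly $N$ zeros in $A$, all nondegenerate.

We claim that
\begin{equation}\label{eq:eta}
\P(\eta\le\ve)\lesssim\ve^{1/2},\qquad 0<\ve\le1 .
\end{equation}
The $C^2$ norm of $(f,g)$ on $z+[0,1]^2$ has finite moments of all orders. It is thus at most $\ve^{-1/10}$ outside an event of probability $O(\ve)$. Take $\ve$-nets of $A$ and $\partial A$, with $O(\ve^{-\nu})$ and $O(\ve^{1-\nu})$ points respectively. Suppose that this $C^2$ bound holds and that $\eta\le\ve$. Then either $|F|+s(\nabla F)\lesssim\ve^{9/10}$ at a point of the first net, or $|F|\lesssim\ve^{9/10}$ at a point of the second.

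At a fixed point, $\P(|F|\le\delta)\lesssim\delta^\nu$ and $\P(s(\nabla F)\le\delta)\lesssim\delta$, and these events are independent. A union bound gives
$$
\P(\eta\le\ve)\lesssim\ve+\ve^{-\nu+9(\nu+1)/10}+\ve^{1-\nu+9\nu/10}\lesssim\ve^{1/2},
$$
which is \eqref{eq:eta}.

\medskip\noindent\underline{\sc Polynomial approximation}

Let $T_k$ be the map obtained from $F$ by replacing $f$ and $g$ by their Taylor polynomials of degree $k$ at $z$. All derivatives at $z$ have variance at most $1$, and $\sum_{|\beta|=l}1/\beta!=2^l/l!$. Hence
$$
\E\|F-T_k\|_{C^1}\lesssim\sum_{l\ge k}\frac{2^l}{l!}\lesssim e^{-k}.
$$
By Markov's inequality and \eqref{eq:eta} with $\ve=e^{-k/2}$, the event $E_k=\{\|F-T_k\|_{C^1}\ge\eta\}$ has probability $O(e^{-k/4})$.

Off $E_k$, the polynomial map $T_k$ has exactly $N$ zeros in $A$, all nondegenerate. B\'ezout's theorem then gives $N\le k^\nu$. Therefore $\P(N>k^2)\lesssim e^{-k/4}$ for every $k$, and all moments of $N$ are uniformly bounded.

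Let $N_k$ be the minimum of $k^2$ and the number of zeros of $T_k$ in $A$. It is $\FF_{z,k}$-measurable and equals $N$ off $E_k$. So
$$
\big\|N-\E[N\mid\FF_{z,k}]\big\|_p\le2\|N-N_k\|_p\le2\big(\|N\|_{2p}+k^2\big)\,\P(E_k)^{1/(2p)}\lesssim e^{-k/(9p)} .
$$
This proves the proposition. \qed

\subsection{Chaos expansion and moment bounds}
\label{sub:mom}

The next lemma is the argument of \cite{NN}, written for arbitrary subspaces. For $p=2$ it is a form of Arcones' inequality \cite{Arc}.

\begin{lem}\label{lem:meyer}
Let $p\ge2$, and let $\fk_1,\dots,\fk_N$ be closed subspaces of $\fh$. Let $G_i\in L^p$ be measurable with respect to $(\mathsf I(u))_{u\in\fk_i}$, with $\Pi_qG_i=0$ for $q\le3$. Then
$$
\Big\|\sum_iG_i\Big\|_p^2\lesssim\sum_{i,j}\rho(\fk_i,\fk_j)^4\,\|G_i\|_p\|G_j\|_p .
$$
\end{lem}

{\bf Proof:} For polynomial $G$, set
$$
\mathsf RG=\mathsf D^4\sum_{q\ge4}q^{-2}\,\Pi_qG,\qquad
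\mathsf TG=\sum_{q\ge4}\frac{q^3}{(q-1)(q-2)(q-3)}\,\Pi_qG .
$$
Let $1<r<\infty$. By (M1) and (M3), $\mathsf R$ extends to a bounded operator from $L^r$ to $L^r(\P;\fh^{\otimes4})$. By (M2), $\mathsf T$ is bounded on $L^r$.

On the $q$-th chaos, $\E\langle\mathsf D^4G,\mathsf D^4G'\rangle=q(q-1)(q-2)(q-3)\,\E[GG']$. Suppose that $G\in L^p$ has no component of order $q\le3$. Then for every polynomial $G'$,
$$
\E[GG']=\E\langle\mathsf RG,\mathsf R\mathsf TG'\rangle\lesssim\|\mathsf RG\|_p\,\|G'\|_{p/(p-1)} .
$$
By duality, $\|G\|_p\lesssim\|\mathsf RG\|_p$.

Each $G_i$ is an $L^p$ limit of polynomials in the variables $\mathsf I(u)$, $u\in\fk_i$. So $\mathsf RG_i$ takes its values in $\fk_i^{\otimes4}$, and almost surely
$$
\Big\|\sum_i\mathsf RG_i\Big\|_{\fh^{\otimes4}}^2\le\sum_{i,j}\rho(\fk_i,\fk_j)^4\,\|\mathsf RG_i\|_{\fh^{\otimes4}}\|\mathsf RG_j\|_{\fh^{\otimes4}} .
$$
Take $L^{p/2}$ norms, and use $\|\mathsf RG_i\|_p\lesssim\|G_i\|_p$. \qed

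\begin{lem}\label{lem:angle}
For all $z,z'$ and $k\ge1$, we have $\rho(\fh_{z,k},\fh_{z',k})\lesssim k\,(1+|z-z'|)^{-1/2}$.
\end{lem}

{\bf Proof:} By van der Corput's lemma \cite[Chapter VIII]{Ste}, any $C^1$ function $S$ on the circle satisfies
$$
\Big|\int e^{ix\cdot\omega}S(\omega)\,\sigma(d\omega)\Big|\lesssim(1+|x|)^{-1/2}\big(\|S\|_\infty+\|S'\|_{L^1(\sigma)}\big).
$$
Apply this with $x=z-z'$ and $S=P_1\overline{P_2}$, where $P_1,P_2$ are trigonometric polynomials of degree at most $k$ and of unit $L^2(\sigma)$ norm. The Cauchy--Schwarz inequality gives $\|S\|_\infty\le2k+1$ and $\|S'\|_{L^1(\sigma)}\le2k$. \qed

\begin{prop}\label{prop:moment}
Let $p\ge2$ and $R\ge2$.
\begin{itemize}
\item[(i)] Let $B_i\subset z_i+[0,1]^2$, $i=1,\dots,N$, be compact convex subsets of $RU^+$. Suppose that $z_i\in\Z^2$, and that no point occurs more than four times among the $z_i$. Then
$$
\Big\|\sum_i\mu^{\ge4}(B_i)\Big\|_p\lesssim\sqrt{N\log R}.
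$$
\item[(ii)] Every triangle $B$ satisfies $\|\Pi_2\,\mu(B)\|_p\lesssim\sqrt{\diam B}$.
\item[(iii)] Every triangle $\triangle\subset U^+$ satisfies $\|X_R(\triangle)\|_p\lesssim a_R(\triangle)^{1/2}$.
\end{itemize}
\end{prop}

{\bf Proof:} (i) Put $M_{i,0}=0$ and $M_{i,k}=\E[\mu(B_i)\mid\FF_{z_i,k}]$ for $k\ge1$, and let
$$
G_{i,k}=({\rm Id}-\Pi_0-\Pi_2)(M_{i,k}-M_{i,k-1}).
$$
Conditioning on $\FF_{z_i,k}$ commutes with the chaos projections. Hence $G_{i,k}$ is $\FF_{z_i,k}$-measurable and has no component of order $q\le3$. By Proposition \ref{prop:local} and (M1),
$$
\|G_{i,k}\|_p\lesssim e^{-k/(9p)},\qquad \mu^{\ge4}(B_i)=\sum_{k\ge1}G_{i,k}\quad\text{in }L^p .
$$
For each $i$ we have $\sum_j(1+|z_i-z_j|)^{-2}\lesssim\log R$. Lemmas \ref{lem:meyer} and \ref{lem:angle} therefore give
$$
\Big\|\sum_iG_{i,k}\Big\|_p\lesssim k^2e^{-k/(9p)}\sqrt{N\log R},
$$
and it remains to sum over $k$.

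(ii) Along a line, $f$ and $\partial_{\rm n}f$ are independent stationary processes, with covariances $J_0(t)$ and $J_1(t)/t$. The integral of their product over a segment of length $l$ thus has variance
$$
\int_0^l\!\!\int_0^lJ_0(s-t)\,\frac{J_1(s-t)}{s-t}\,ds\,dt\lesssim l,
$$
because the integrand is $O((1+|s-t|)^{-2})$. Now apply (F1) and (M1).

(iii) Cut $R\triangle$ along the integer grid into $O(R^2a_R(\triangle))$ convex pieces and apply (i). By (ii), the second chaos contributes $O(\sqrt{R\diam\triangle})=O(R\,a_R(\triangle)^{1/2})$. \qed

\subsection{Uniform bounds}
\label{sub:unif}

Since $1<\alpha\le2$, we may fix $\gamma$ with $1/(1+\alpha)<\gamma<1/2$. Then $\gamma>1/3$, and
$$
\kappa:=\gamma(1+\alpha)-1\in(0,1/2).
$$

\begin{prop}\label{prop:chain}
There are random variables $H_R\ge0$, with $\sup_{R\ge2}\|H_R\|_p<\infty$ for every $p$, such that almost surely
$$
|X_R(Q)|\lesssim H_R\,a_R(Q)^\gamma
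$$
for all convex lattice polygons $Q$ with at most eight vertices.
\end{prop}

{\bf Proof:} Let $C_0$ be a large absolute constant. For $i\ge0$, let $\TT_i$ be the set of triangles $\triangle$ with vertices in $U^+\cap2^{-\min(i,n)}\Z^2$ and $a_R(\triangle)\le C_02^{-i}$. It has $O(2^{6i})$ elements. Put
$$
M_i=\max_{\triangle\in\TT_i}|X_R(\triangle)|,\qquad H_R=\sum_{i\ge0}2^{\gamma i}M_i,
$$
with $M_i=0$ if $\TT_i$ is empty. Proposition \ref{prop:moment}(iii) gives $\|M_i\|_p\lesssim2^{6i/p-i/2}$. So $\|H_R\|_p\lesssim1$ whenever $6/p<1/2-\gamma$, and hence for all $p$.

A polygon $Q$ as in the statement splits into at most six lattice triangles, so it suffices to consider a lattice triangle $\triangle$. Let $i\ge0$ be the largest integer with $a_R(\triangle)\le100\cdot2^{-i}$. Then $2^{-i}\lesssim a_R(\triangle)$. If $i\ge n$, we have $\triangle\in\TT_i$ and we are done.

Suppose that $i<n$. For $i\le l\le n$, let $\triangle_l$ be obtained by rounding the coordinates of the vertices of $\triangle$ down to $2^{-l}\Z$. Then $\triangle_n=\triangle$. Also $\triangle_i\in\TT_i$, since rounding changes the area by $O(2^{-i})$ and $R^{-1}\lesssim2^{-i}$.

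Pass from $\triangle_l$ to $\triangle_{l+1}$ by moving one vertex at a time. By \eqref{eq:tetra}, the two oriented triangles differ by a signed sum of six triangles. Each of these has its vertices in $2^{-l-1}\Z^2$ and a side of length $O(2^{-l})$, so it belongs to $\TT_{l+1}$. Therefore
$$
|X_R(\triangle)|\le M_i+6\sum_{l>i}M_l\lesssim H_R2^{-\gamma i}\lesssim H_R\,a_R(\triangle)^\gamma ,
$$
as required. \qed

We turn to curved domains. For each $D\in\DD$, fix a decomposition of its positively oriented boundary into graphs satisfying \eqref{eq:class}. For $j\ge0$, cut each graph into $2^j$ {\it pieces} lying over intervals of equal length. The endpoints of the pieces, in cyclic order, are the {\it vertices of level} $j$.

Round these vertices down to $h\Z^2$, and let $P_j$ be the winding number function of the resulting closed polygon. Define $\widehat P_j$ in the same way, but rounding down to $2^{-6j}\Z^2$. The function $\widehat P_j$ does not depend on $R$. For fixed $j$, only finitely many functions $\widehat P_j$ occur as $D$ ranges over $\DD$.

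\begin{prop}\label{prop:approx}
Almost surely, for all $D\in\DD$,
\begin{equation}\label{eq:bounded}
|X_R(D)|\lesssim H_R+1 .
\end{equation}
Moreover, for each $j\ge0$ and all $R\ge2^{6j}$, almost surely for all $D\in\DD$,
\begin{equation}\label{eq:approx}
|X_R(D)-X_R(\widehat P_j)|\lesssim H_R2^{-\kappa j}+(\log R)^{-1/2}.
\end{equation}
\end{prop}

{\bf Proof:} Let $j_*$ be the smallest integer with $2^{\alpha j_*}\ge R$. For $j\le j_*$ we have $R^{-1}\lesssim2^{-\alpha j}$ and $2^j\lesssim R$.

\medskip\noindent\underline{\sc Covering the boundary}

Fix $j\le j_*$. Consider one graph $\psi$, whose pieces lie over intervals $I_i$ of length $l\le\sqrt2\,2^{-j}$. Let $\delta_i$ be the largest vertical distance between the $i$-th piece and its chord. The slope of the chord is the mean of $\psi'$ over $I_i$. So, by \eqref{eq:class},
$$
\sum_i\delta_i\le\sum_i\frac1l\int_{I_i}\!\int_{I_i}|\psi'(t)-\psi'(t')|\,dt\,dt'\le\frac2l\int_0^lKs^{\alpha-1}ds\le2Kl^{\alpha-1}.
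$$
The piece lies in the parallelogram $C_{j,i}$ of points above $I_i$ within vertical distance $\delta_i$ of the chord. Since $\delta_i\le\sqrt2$, this parallelogram is contained in $[-2,3]^2$. From now on $i$ runs over the $O(2^j)$ pieces of all the graphs. We have shown that
$$
\sum_i|C_{j,i}|\lesssim2^{-\alpha j},\qquad\diam C_{j,i}\lesssim2^{-j}.
$$

Round the vertices of $C_{j,i}$ down to $h\Z^2$, take their convex hull, and form its Minkowski sum with $[-2h,2h]^2$. The result $Q_{j,i}$ is a convex lattice polygon with at most eight vertices, and
$$
C_{j,i}+[-h,h]^2\subset Q_{j,i}\subset C_{j,i}+[-3h,3h]^2 .
$$
Consequently
\begin{equation}\label{eq:area}
\sum_ia_R(Q_{j,i})\lesssim2^{-\alpha j}+R^{-1}+2^jR^{-2}\lesssim2^{-\alpha j},
\end{equation}
and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_ia_R(Q_{j,i})^\gamma\lesssim2^{j(1-\gamma)}\,2^{-\alpha\gamma j}=2^{-\kappa j}.
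\end{equation}

\medskip\noindent\underline{\sc Refining the polygon}

The function $P_0$ is a sum of at most $K$ oriented lattice triangles. For $j<j_*$, the difference $P_{j+1}-P_j$ is a sum of oriented lattice triangles, one for each piece of level $j$. The $i$-th of them lies in $Q_{j,i}$. Proposition \ref{prop:chain} and \eqref{eq:holder} yield
\begin{equation}\label{eq:tele}
|X_R(P_0)|\lesssim H_R,\qquad|X_R(P_{j+1})-X_R(P_j)|\lesssim H_R2^{-\kappa j}.
\end{equation}

\medskip\noindent\underline{\sc The last layer}

Write $Q_i=Q_{j_*,i}$. We claim that, off the edges of the polygon,
\begin{equation}\label{eq:layer}
|\one_D-P_{j_*}|\le4\sum_i\one_{Q_i}.
\end{equation}
Close up the $i$-th piece by three segments passing through its two rounded endpoints, and let $w_i$ be the winding number of this loop. Off all the loops, $\one_D-P_{j_*}=\sum_iw_i$. The $i$-th loop lies in the convex set $Q_i$, so $w_i=0$ outside $Q_i$. This proves \eqref{eq:layer} outside $\bigcup_iQ_i$.

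A graph misses one of the two vertical half-lines issued from any point not on it. Seen from that point, the argument thus changes by less than $2\pi$ along the piece. It changes by less than $\pi$ along each segment. Hence $|w_i|\le2$, and off the loops
$$
|P_{j_*}|\le1+2\sum_i\one_{Q_i}.
$$
The loops are nowhere dense, the $Q_i$ are closed, and $P_{j_*}$ is locally constant off the edges of the polygon. So this bound holds everywhere off these edges, which gives \eqref{eq:layer} on $\bigcup_iQ_i$.

Apply \eqref{eq:pos} to \eqref{eq:layer}. By Proposition \ref{prop:chain}, \eqref{eq:area}, \eqref{eq:holder} and $2^{-\alpha j_*}\le1/R$, we obtain
$$
|X_R(D)-X_R(P_{j_*})|\lesssim H_R2^{-\kappa j_*}+(\log R)^{-1/2}.
$$
Together with \eqref{eq:tele}, this proves \eqref{eq:bounded}. It also proves \eqref{eq:approx} with $P_j$ in place of $\widehat P_j$, for all $j\le j_*$.

Finally, let $R\ge2^{6j}$, so that $j\le j_*$ and $6j\le n$. Join corresponding vertices of the two polygons of level $j$. This writes $P_j-\widehat P_j$ as a sum of $O(2^j)$ oriented lattice triangles, each with a side of length $O(2^{-6j})$. Each of them has $a_R\lesssim2^{-6j}$. Since $\gamma>1/3$,
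$$
|X_R(P_j)-X_R(\widehat P_j)|\lesssim H_R\,2^{j-6\gamma j}\le H_R2^{-j}.
$$
This completes the proof of \eqref{eq:approx}. \qed

\subsection{Convergence to white noise}
\label{sub:limit}

The moment bound \eqref{eq:supmom} follows from \eqref{eq:bounded} and Proposition \ref{prop:chain}. It remains to prove the convergence in law.

\medskip\noindent\underline{\sc Finite dimensional laws}

Let $\triangle\subset U$ be a triangle, and let $S_l$ be the union of the dyadic squares of side $2^{-l}$ contained in it. Almost surely, $X_R(S_l)$ is a fixed linear combination of the variables in (F2).

Up to finitely many segments, $\triangle\setminus S_l$ is the union of the intersections of $\triangle$ with $O(2^l)$ further dyadic squares. For $R\ge2^l$, dilate these sets by $R$ and cut them along the integer grid. This gives $O(R^22^{-l})$ convex sets, at most four in each unit square. By Proposition \ref{prop:moment}(ii), the second chaos of $X_R(\triangle)-X_R(S_l)$ tends to $0$ in $L^2$ for fixed $l$. Proposition \ref{prop:moment}(i) therefore shows that
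$$
\limsup_{R\to\infty}\|X_R(\triangle)-X_R(S_l)\|_2\lesssim2^{-l/2}.
$$
Letting $l\to\infty$, we see that $X_R\to W$ jointly on any finite family of triangles in $U$. The same then holds on any finite family of functions $\widehat P_j$.

Now fix $D\in\DD$. By \eqref{eq:approx},
\begin{equation}\label{eq:L2}
\limsup_{R\to\infty}\|X_R(D)-X_R(\widehat P_j)\|_2\lesssim2^{-\kappa j}.
\end{equation}
For $j'\ge j$, Fatou's lemma for convergence in law gives
$$
\|\widehat P_j-\widehat P_{j'}\|_{L^2(\real^2)}=\|W(\widehat P_j-\widehat P_{j'})\|_2\lesssim2^{-\kappa j}.
$$
The polygons converge uniformly to the boundary curve, so $\widehat P_j\to\one_D$ pointwise off the null set $\partial D$. Hence $\widehat P_j\to\one_D$ in $L^2(\real^2)$. Combined with \eqref{eq:L2}, this shows that $X_R\to W$ jointly on any finite subset of $\DD$.

\medskip\noindent\underline{\sc Tightness}

Fix $j$, and partition $\DD$ into finitely many parts according to the function $\widehat P_j$. By \eqref{eq:approx}, for large $R$ the oscillation of $X_R$ on every part is at most
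$$
C\big(H_R2^{-\kappa j}+(\log R)^{-1/2}\big),
$$
where $C$ and the moment bounds on $H_R$ do not depend on $j$ or $R$. So, given $\ve>0$, we can choose $j$ such that for all large $R$ the largest of these oscillations exceeds $\ve$ with outer probability less than $\ve$.

Since each $X_R(D)$ is tight, this is the criterion for asymptotic tightness in $\ell^\infty(\DD)$ \cite[Theorem 1.5.6]{VW}. Asymptotic tightness and convergence of the finite dimensional laws imply convergence in law to a tight version of $W$ \cite[Theorem 1.5.4]{VW}. Theorem \ref{main} is proved. \qed

\section{Discussion}
\label{sec:disc}

{\scshape The Wiener sheet:}

\begin{cor}\label{cor:sheet}
For both measures, the process $\big(X_R([0,t_1]\times[0,t_2])\big)_{t\in[0,1]^2}$ converges in law to the standard Wiener sheet. The convergence holds for the uniform topology, and hence in the Skorokhod space.
\end{cor}

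{\bf Proof:} Rectangles with $t_1t_2>0$ belong to $\DD(2,4)$. On the others, $X_R$ vanishes almost surely. So Theorem \ref{main} gives convergence for the supremum norm.

A tight Gaussian element of $\ell^\infty(\DD)$ has uniformly continuous paths for its standard deviation metric \cite[Section 1.5]{VW}. Here this metric is the square root of the area of the symmetric difference. The limit process is therefore continuous where $t_1t_2>0$, and it has a limit as $t_1t_2\to0$. That limit is $0$, because the variance tends to $0$. \qed

\noindent{\scshape Discrepancy of the nodal set:}

Let ${\rm Disc}(R)$ be the supremum of $\big|\mu(B)-m|B|\big|$ over all convex bodies $B\subset[0,R]^2$.

\begin{cor}
As $R\to\infty$,
$$
\frac{{\rm Disc}(R)}{cR\sqrt{\log R}}\ \longrightarrow\ \sup_{D\subset U\ \text{\rm convex body}}|W(D)|
$$
in law and with all moments. Moreover, almost surely, ${\rm Disc}(R)=O\big(R(\log R)^{1/2+\ve}\big)$ for every $\ve>0$.
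\end{cor}

{\bf Proof:} The first assertion follows from Theorem \ref{main} and the continuous mapping theorem, with uniform integrability supplied by \eqref{eq:bounded}. For the second, $\P(H_{2^n}>n^\ve)\lesssim n^{-p\ve}$ is summable when $p\ve>1$. Apply the Borel--Cantelli lemma and \eqref{eq:bounded} along $R=2^n$, and use that ${\rm Disc}$ is nondecreasing. \qed

\noindent{\scshape Lipschitz boundaries:}

\begin{prop}\label{prop:sharp}
For both measures, $\sup_{D\in\DD(1,4)}|X_R(D)|\to\infty$ in probability. So Theorem \ref{main} fails for $\alpha=1$.
\end{prop}

{\bf Proof:} Let $\cal S$ be the countable family of finite unions of rectangles $[0,t_1]\times[0,t_2]\subset U$ with positive rational $t_1,t_2$. The boundary of such a set consists of two segments and a staircase. The staircase is a $1$-Lipschitz graph in a frame rotated by $\pi/4$, so ${\cal S}\subset\DD(1,4)$.

The family $\cal S$ is dense, for the area of the symmetric difference, in the class of lower layers of $U$. Dudley \cite{Dud79} proved that white noise is almost surely unbounded on that class. Thus $\sup_{D\in\cal S}|W(D)|=\infty$ almost surely. By (F2), $X_R\to W$ on every finite subset of $\cal S$, and the claim follows. \qed

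\noindent{\scshape Other models:}

The covariance of $f$ entered the moment bounds mainly through Lemma \ref{lem:angle} and the boundary form of the second chaos. We expect the same bounds to hold for random spherical harmonics and for monochromatic waves in higher dimensions, but we have not proved this here.

\end{document}
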